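\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sphere}{\mathbb S}
\newcommand{\F}{\mathfrak F}
\newcommand{\T}{\mathrm T}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Or}{\mathrm O}
\newcommand{\Un}{\mathrm U}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\thom}{\mathfrak t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Global Topology of Einstein Structures]{On the Global Topology of Einstein Structures for $\SO_0(p,p+1)$-Surface Group Representations}
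\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$-Anosov representation $\rho:\pi_1S\to\SO_0(p,p+1)$ of a closed surface of genus $g$ uniformizes a closed manifold $M_\rho$ modeled on $\Ein^{p-1,p}$. For deformations of $\iota$-Fuchsian representations, $M_\rho$ fibers over $S$. We determine the fiber. For every $p\geq3$, it differs in homotopy type from the one stated by Davalo and Evans. We then classify the manifolds $M_\rho$ up to diffeomorphism for $p\equiv0,3\bmod4$, $p\geq4$, and up to homotopy equivalence for $p\equiv1,2\bmod4$, $p\geq6$. The classifying invariant is the Brown invariant of a surface. For Hitchin representations and all $p\geq4$ other than $6$, we find exactly the genera for which $M_\rho$ is diffeomorphic to a product. For $p=6$ it is always homeomorphic to one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

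Hitchin \cite{Hit92} found distinguished components of representations of a surface group into a split real Lie group, and Labourie \cite{Lab06} introduced the Anosov property in order to study them. Through the domains of discontinuity of Guichard-Wienhard \cite{GW12} and Kapovich-Leeb-Porti \cite{KLP18}, Anosov representations give rise to geometric structures on closed manifolds. These constructions do not say which manifolds occur.

We study the following instance. Let $S$ be a closed oriented surface of genus $g\geq2$, and let $\Ein^{p-1,p}$ be the space of isotropic lines in $\R^{p,p+1}$. A $p$-Anosov representation $\rho:\pi_1S\to\SO_0(p,p+1)$ has a limit map $\xi$ with values in isotropic $p$-planes, and
\[M_\rho=\rho(\pi_1S)\backslash\Omega_\rho,\qquad \Omega_\rho=\Ein^{p-1,p}\smallsetminus\bigcup_{z\in\partial\pi_1S}\mathbb P(\xi(z)),\]
is a closed manifold. A representation is \emph{$\iota$-Fuchsian} if it is the composite of a Fuchsian $\rho_0:\pi_1S\to\SL(2,\R)$ with a homomorphism $\iota:\SL(2,\R)\to\SO_0(p,p+1)$. It is $p$-Anosov exactly when $\iota$ has a single irreducible summand of odd dimension, say $2q+1$. We say that $\rho$ has \emph{type $q$} if it can be joined to such a representation through $p$-Anosov representations. Hitchin representations have type $p$.

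For these representations $M_\rho$ fibers over $S$ \cite{AMTW25,Dav25}. There are then three questions.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item What is the fiber?
\item When do two representations give the same manifold?
\item When is $M_\rho$ a \emph{product}, meaning $S\times F$ for some closed manifold $F$?
\end{enumerate}
Davalo and Evans \cite{DE25} state that the fiber is $\T^1\RP^{p-1}$ for $p$ even and $\Ein^{p-1,p-2}$ for $p$ odd. For $p\geq4$ with $p\not\equiv2\bmod4$, they state that $M_\rho$ depends only on a class $w_2(\rho)\in\Z_2$ and is a product when $\rho$ is Hitchin. They leave triviality open for $p\equiv2\bmod4$. We show that these statements need correction, and that the global topology is governed by an invariant modulo $8$.

\subsection{Main Results}

\subsubsection{Topology of the fiber}
Put $\ell=\lceil p/2\rceil$. Define Euclidean spaces $U\subseteq\C^\ell\subseteq V$, of dimensions $p$ and $p+1$, by
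\[(U,V)=(\C^\ell,\ \C^\ell\oplus\R)\ \text{ for $p$ even},\qquad (U,V)=(\C^{\ell-1}\oplus\R,\ \C^\ell)\ \text{ for $p$ odd},\]
and set
\[\F=\F_p=\{(u,v)\in\sphere(U)\times\sphere(V)\mid v\perp\C u\}\,/\,(u,v)\sim(-u,-v).\]

\begin{theorem}[Topology of the Fiber]\label{Thm:Fiber}
Let $p\geq3$ and let $\rho$ have any type $q$. Then $M_\rho$ is diffeomorphic to a smooth $\F_p$-bundle over $S$. The manifold $\F_p$ is non-orientable, and it is homotopy equivalent to neither $\T^1\RP^{p-1}$ nor $\Ein^{p-1,p-2}$.
\end{theorem}

Since $\Omega_\rho\simeq\F_p$, this contradicts \cite[Theorem 1.1]{DE25} for every $p\geq3$. The bundle isomorphisms in \cite[\S4.2, \S4.3]{DE25} involve a fixed vector $e_0$ and do not commute with $(u,v)\mapsto(-u,-v)$. They identify the double cover of the fiber, but they do not descend to the fiber itself.

\subsubsection{Global topology}
To a representation of type $q$ we attach the integer
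\[d=\begin{cases}(g-1)\binom{q+1}{2}&\text{if }p\equiv0,3\bmod4,\\[2pt] (g-1)\big(\binom{q+1}{2}-1\big)&\text{if }p\equiv1,2\bmod4.\end{cases}\]
Its parity is $w_2(\rho)$. Below, $\rho$ and $\rho'$ are representations of $\pi_1S$ of types $q$ and $q'$, with associated integers $d$ and $d'$.

\begin{theorem}[Global Topology, $p\equiv0,3$]\label{Thm:Even}
Let $p\geq4$ with $p\equiv0,3\bmod4$.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $M_\rho$ and $M_{\rho'}$ are diffeomorphic if and only if $d\equiv\pm d'\bmod8$.
\item If $8\mid d$, then $M_\rho$ is diffeomorphic to $S\times\F_p$. Otherwise it is not homotopy equivalent to a product.
\end{enumerate}
\end{theorem}

There are thus at most five manifolds for each such $p$ and each $g$. All five occur when $g$ is even and $p\geq15$.

\begin{theorem}[Global Topology, $p\equiv1,2$]\label{Thm:Odd}
Let $p\geq6$ with $p\equiv1,2\bmod4$.
\begin{enumerate}[noitemsep,label=(\roman*)]
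\item $M_\rho$ and $M_{\rho'}$ are homotopy equivalent if and only if $d\equiv\pm d'\bmod4$.
\item They are homeomorphic if $d\equiv d'\bmod4$, and diffeomorphic if $d\equiv d'\bmod8$.
\item If $p\neq6$ and $M_\rho$ is diffeomorphic to a product, then $g\equiv1\bmod4$.
\end{enumerate}
Part (iii) and the `only if' in (i) also hold for $p=5$.
\end{theorem}

When $g$ is odd, $d$ is even, so (i) and (ii) give the classification up to homeomorphism. For Hitchin representations, question (iii) has the following answer.

\begin{corollary}[Hitchin Representations]\label{Cor:Hitchin}
Let $\rho$ be Hitchin, with $p\geq4$ and $p\neq6$. Then $M_\rho$ is diffeomorphic to a product if and only if
\[\begin{cases}(g-1)p(p+1)\equiv0\bmod16&\text{when }p\equiv0,3\bmod4,\\ g\equiv1\bmod4&\text{when }p\equiv1,2\bmod4.\end{cases}\]
In the second case, if $p\geq9$ and $g\equiv3\bmod4$, then $M_\rho$ is nevertheless homotopy equivalent to $S\times\F_p$. For $p=6$, the manifold $M_\rho$ is always homeomorphic to $S\times\F_6$, and is diffeomorphic to it when $g$ is odd.
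\end{corollary}

\subsection{Related Work and Further Remarks}

The closest work is \cite{DE25}, and we use two of its ideas. One is to view the fiber as a sphere bundle over $\RP^{p-1}$. The other is to deform the tangent pencil to a complex line. The fibration itself comes from Davalo's nearest point projection \cite{Dav25}. Alessandrini-Maloni-Tholozan-Wienhard \cite{AMTW25} reduce the global problem to a circle action on the fiber, an approach pursued by Hart \cite{Har26} for complex flag manifolds of dimension three. Other infinite families are treated in \cite{CTT19,ADL24}.

On the topological side, we use Brown's invariant \cite{Bro72} and the bordism description of unstable vector bundles found in \cite{Kos81,CJ98}. In \S\ref{Sec:Surgery} we alter a null-bordism by copies of $\RP^{2p}$. Sums of copies of $\RP^4$ play a comparable role in \cite{HKT94}.

\begin{remark}
A footnote in \cite[\S4.6]{DE25} asks whether a certain loop $\eta_0^2$ in $\mathrm{Diff}(\T^1\RP^{p-1})$ is null-homotopic for $p\equiv2\bmod4$. For $p\geq10$ it is not; see Remark \ref{Rem:Footnote}.
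\end{remark}

\begin{remark}
Our smooth classification is incomplete for $p\equiv1,2\bmod4$. We do not know in general whether replacing $d$ by $d+4$, or by $-d$ when $g$ is even, changes the diffeomorphism type. For $p=5$ we do not prove the sufficient conditions of Theorem \ref{Thm:Odd}. We also do not treat $p$-Anosov representations that are not deformations of $\iota$-Fuchsians.
\end{remark}

\section{Preliminaries}

This section collects the results that we quote.

\subsection{Bases of Pencils}

Given $\iota$, there is an orthogonal splitting $\R^{p,p+1}=U_\iota\oplus V_\iota$ into a positive and a negative subspace with the following properties. Both summands are preserved by $\SO(2)$, and they are exchanged by the symmetric matrices in $\mathfrak{sl}_2\R$. These matrices form a plane $T\cong\C$, on which $\SO(2)$ acts with weight $2$. Their action is an equivariant bilinear map $\psi:T\times U_\iota\to V_\iota$, the \emph{tangent pencil}. Its \emph{base} is
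\[\mathcal B(\psi)=\{(u,v)\in\sphere(U_\iota)\times\sphere(V_\iota)\mid v\perp\psi(T,u)\}/\pm.\]

\begin{proposition}[{\cite[\S7]{Dav25}; see \cite[\S2.4, Lemma 4.1]{DE25}}]\label{Prop:Fibration}
Let $\rho$ be a $p$-Anosov deformation of $\iota\circ\rho_0$. Then $M_\rho$ is diffeomorphic to the $\mathcal B(\psi)$-bundle associated to the principal $\SO(2)$-bundle $\rho_0(\pi_1S)\backslash\SL(2,\R)\to S$, which has Euler number $\pm(g-1)$.
\end{proposition}

\subsection{Tools from Differential Topology}

We write $\sim$ for stable isomorphism of vector bundles, $\pi_s^*$ for stable cohomotopy, and $\eta$ for the Hopf class. The tautological line bundle on $\RP^\infty$ and its pullbacks are denoted $L$, and $x=w_1(L)$. A hat denotes passage to the double cover defined by $L$.

\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item \emph{Bordism} \cite{Bro72,KT90}. For $Y\subseteq\RP^\infty$, let $\Omega_k(Y;j)$ be the bordism group of closed $k$-manifolds $Z\to Y$ with an isomorphism $\T Z\sim jL$. For $k\leq2$ one may use a spin structure on $\T Z-jL$ instead, so only $j\bmod4$ matters. For $Y=\RP^\infty$,
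\[\Omega_2(Y;3)=\Z_8,\qquad\Omega_1(Y;2)=\Z_4,\qquad\Omega_0(Y;1)=\Z_2,\qquad\Omega_1(Y;1)=0.\]
The first three groups are generated by $\RP^2$, $\RP^1$ and a point. The class of a surface $\Sigma$ in $\Z_8=\Omega_2^{\mathrm{Pin}^-}$ is its \emph{Brown invariant}. Its parity is $x^2[\Sigma]$, and twisting the structure by $x$ changes its sign. For a spin surface it is four times the Arf invariant.

\item \emph{Stiefel manifolds} \cite{Pae56,Jam76}. For $n\geq3$, the first homotopy groups of $\Or/\Or(n)$ are
\[\begin{array}{c|cccc}n\bmod4&0&1&2&3\\\hline
\pi_n&\Z&\Z_2&\Z&\Z_2\\
\pi_{n+1}&\Z_2^2&\Z_2&\Z_4&0\\
\pi_{n+2}&\Z_2^2&\Z_8&0&\Z_2\end{array}\]
The reflection map $\RP^\infty/\RP^{n-1}\to\Or/\Or(n)$ is $\Or(n)$-equivariant and $2n$-connected.

\item \emph{Desuspension} \cite{CJ98}. Through dimension $3n-2$ there is a natural fiber sequence
\[\sphere^n\to\Omega^\infty\Sigma^\infty\sphere^n\to\Omega^\infty\Sigma^\infty(\sphere^n\wedge\sphere^n)_{h\Z_2}.\]
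For $n\equiv1\bmod4$ and $n\geq9$, the Whitehead product $[\iota_n,\eta^2]$ is non-zero, by work of Hilton and Mahowald \cite[(2.2)]{GM08}. It follows that, for such $n$, the map $\pi_{n+j}(\sphere^n)\to\pi_j^s$ is onto for $j\leq n+2$. Indeed, the obstruction groups are $\Z_2,\Z_2,\Z_8$ by (T2). Their elements of order two have the non-zero boundaries $[\iota_n,\iota_n]$, $[\iota_n,\eta]$, $[\iota_n,\eta^2]$.

\item \emph{Euler classes} \cite{CJ98,Kos81}. A vector bundle $N$ of rank $n$ over a closed manifold $B$ has an Euler class $\eu(N)$ in twisted stable cohomotopy. It is dual to the bordism class of the zero set of a generic section. If $\dim B<2n-2$, it is the only obstruction to a nowhere zero section.

\item \emph{Embeddings} \cite{Hae61,Dax72}. Let $A^a\to Y^m$ be a homotopy equivalence of compact manifolds that embeds $\partial A$ in $\partial Y$. If $2m\geq3(a+1)$, it is homotopic rel $\partial A$ to a neat embedding.

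\item \emph{Surgery} \cite[\S13A, \S13B]{Wal99}. We have $\mathrm{Wh}(\Z_2)=0$. For the non-trivial orientation character, $L_{2p}(\Z_2^-)=\Z_2$, detected by the Arf invariant. A normal map over a compact manifold $Y$, rel boundary and classified by $\varphi:Y/\partial Y\to\mathrm{G/TOP}$, has Arf invariant $\langle v(Y)^2\sum_i\varphi^*k_{4i+2},[Y]\rangle$. Here $v$ is the total Wu class. At the prime $2$, $\mathrm{G/TOP}$ is a product of Eilenberg-MacLane spaces, with the $k_{4i+2}$ among the fundamental classes \cite{MM79}.
\end{enumerate}

\section{The Fiber and its Circle Actions}

In this section we identify $\mathcal B(\psi)$ together with its circle action. Put $n=p-1$ and $P=\mathbb P(U)=\RP^n$. Let $N\subset\mathrm{Hom}(L,V)$ be the rank $n$ bundle over $P$ whose fiber at $[u]$ consists of the maps with image orthogonal to $\C u$. Then
\begin{equation}\label{Eq:Stable}
\F=\sphere(N),\qquad N\oplus T=V\otimes L,\qquad\T P\oplus\R=U\otimes L,
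\end{equation}
where $t\in T=\C$ is regarded as the map $u\mapsto tu$.

Let $k=\lfloor p/2\rfloor$. An element $(\lambda,A)$ of $\Un(1)\times\Un(k)$ acts on $T$ by $\lambda$, on $U$ by $A$, and on $\C^\ell\subseteq V$ by $\lambda A$. It fixes the complement of $\C^\ell$ in $V$. The identifications \eqref{Eq:Stable} are equivariant. We denote the class of a loop in $\Un(1)\times\Un(k)$ by $(e,a)\in\Z^2$, the degrees of $\lambda$ and of $\det A$.

\subsection{Deformation of the Pencil}

The next lemma is an equivariant form of the deformation in \cite[\S4.4]{DE25}.

\begin{lemma}[Equivariant Model]\label{Lem:Model}
If $\iota$ has type $q$, then $\mathcal B(\psi)$ is equivariantly diffeomorphic to $\F$, on which $\SO(2)$ acts through a loop of class $\big(2,\binom{q+1}{2}-\ell\big)$.
\end{lemma}

\begin{proof}
The representation $\iota$ is the orthogonal sum of the irreducible $\R^{q,q+1}$ and of blocks $\R^{2r_i,2r_i}$, with $\sum2r_i=p-q$ \cite[\S2.5]{DE25}. The block $\R^{2r,2r}$ is $\mathrm{Sym}^{2r-1}\C^2$ with the real part of its invariant Hermitian form.

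Under $\SO(2)$, each block is a chain of lines lying alternately in $U_\iota$ and $V_\iota$. For $\R^{q,q+1}$ the weights are $0,2,\dots,2q$. The first line is real, the others are complex, and the last lies in $V_\iota$. For $\R^{2r,2r}$ the lines are complex, of weights $1-2r,3-2r,\dots,2r-1$. After conjugating the complex structure if necessary, the last line again lies in $V_\iota$.

Write $\psi=\psi^++\psi^-$, where $\psi^+$ moves one step up each chain and $\psi^-$ one step down. On each line of $U_\iota$, the map $\psi^+(t,\cdot)$ is multiplication by $t$ times a non-zero constant. By looking at the highest non-zero component of $u$ in a block, we see that $(\psi^++s\psi^-)(t,u)\neq0$ for all $s$ and all $t,u\neq0$. Let $s$ go from $1$ to $0$, and then deform the constants to $1$. The bases of these pencils form a smooth equivariant family of sphere bundles over $\mathbb P(U_\iota)$, so they are equivariantly diffeomorphic. The last one is $\F$.

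Finally, $a$ is the sum of the weights in $U_\iota$. The odd block contributes $2\lfloor q^2/4\rfloor$, and $\R^{2r,2r}$ contributes $-r$. As $p\equiv q\bmod2$, the total is $2\lfloor q^2/4\rfloor-\frac{p-q}{2}=\binom{q+1}{2}-\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Fiber}]
The first claim follows from Proposition \ref{Prop:Fibration} and Lemma \ref{Lem:Model}. By \eqref{Eq:Stable} we have $\T\F\sim(2p+1)L$, so
\[w_1(\F)=x,\qquad w_2(\F)=p\,x^2.\]
Both $x$ and $x^2$ are non-zero on $\F$. For $p\geq4$ this holds because $\F\to P$ has simply connected fibers. For $p=3$, the section $u\mapsto(-\bar u_2,\bar u_1)$ trivializes the complex line bundle $N$, so $\F=\RP^2\times\sphere^1$.

Thus $\F$ is non-orientable, whereas every unit tangent bundle is orientable. Next, $\Ein^{p-1,p-2}=(\sphere^{p-1}\times\sphere^{p-2})/\pm$ has stable tangent bundle $(2p-1)L$, so its class $w_2$ is $(p-1)x^2$. This is non-zero exactly when $p$ is even, while $w_2(\F)$ is non-zero exactly when $p$ is odd. Stiefel-Whitney classes of closed manifolds are homotopy invariants, so the theorem follows.
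\end{proof}

\subsection{Clutching Loops}

From now on $p\geq4$. Let $\mathcal G$ be the group of pairs consisting of an element of $\SO(U)$ and an isometry of $N$ covering its action on $P$. A class $\gamma\in\pi_1\mathcal G$ defines by clutching a vector bundle $U_\gamma\to\sphere^2$ and a vector bundle $N_\gamma$ over $B_\gamma=\mathbb P(U_\gamma)$. Let $W_\gamma$ and $M_\gamma$ be the disc and sphere bundles of $N_\gamma$. On both, $L$ is the orientation line bundle. A superscript $S$ denotes pullback by a map $S\to\sphere^2$ collapsing the complement of a disc $D$. Reversing the orientation of $S$ shows that $M^S_{-\gamma}\cong M^S_\gamma$.

We name three classes in $\pi_1\mathcal G$ that come from $\Un(1)\times\Un(k)$:
\[\eta_0=(1,0),\qquad\zeta=(0,1),\qquad\tau=(2,-2\lfloor\ell/2\rfloor).\]
Note that $\ell$ is even exactly when $p\equiv0,3\bmod4$. Proposition \ref{Prop:Fibration} and Lemma \ref{Lem:Model} give
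\begin{equation}\label{Eq:Clutch}
M_\rho\cong M^S_\gamma\qquad\text{with}\qquad\gamma=(g-1)\tau+d\zeta.
\end{equation}

Let $\Pi_0\subset\pi_1\mathcal G$ be the subgroup of classes for which $U_\gamma$ is trivial and $N_\gamma\sim(p+1)L$. Equivalently, $\Pi_0$ consists of the stably null-homotopic loops of isometries of $N$ over the identity. The loop $(e,a)$ twists $T,U,V$ into bundles with $w_2$ equal to $e$, $a$, $a+\ell e$ respectively. Hence $\tau,2\zeta\in\Pi_0$ by \eqref{Eq:Stable}. Put $\Pi=\Pi_0+\Z\zeta$. Again by \eqref{Eq:Stable},
\begin{equation}\label{Eq:Normal}
N_\gamma\sim(U_\gamma\oplus\R)\otimes L\sim\T B_\gamma\oplus L\qquad\text{for }\gamma\in\Pi.
\end{equation}

\section{Global Topology}

We now classify the manifolds \eqref{Eq:Clutch}, in four steps.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item (Invariants) In \S\ref{Sec:Beta} and \S\ref{Sec:Epsilon} we attach two Brown invariants $\beta$ and $\epsilon$ to the bundle $N_\gamma$.
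\item (Relations) In \S\ref{Sec:Relations} we use them to find the relations between $\tau$ and $\zeta$.
\item (Invariance) In \S\ref{Sec:Invariance} we recover information about $\beta$ and $\epsilon$ from the manifold $M^S_\gamma$ alone.
\item (Surgery) In \S\ref{Sec:Surgery} we construct further equivalences for $\ell$ odd, by changing the manifold that $M_\gamma^S$ bounds.
\end{enumerate}

\subsection{The Zero Surface}\label{Sec:Beta}

Let $\gamma\in\Pi$. A generic section of $N_\gamma$ vanishes on a surface $\Sigma\subset B_\gamma$. By \eqref{Eq:Normal}, the bundle $\T B_\gamma+L-N_\gamma$ is spin. Its spin structures are determined by their restrictions to one fiber $P$, where we fix a choice once and for all. This gives a spin structure on $\T\Sigma\oplus L$. Let $\beta(\gamma)\in\Z_8$ be the Brown invariant of $\Sigma$. The same construction over $\sphere^3$ with three balls removed shows that $\beta:\Pi\to\Z_8$ is a homomorphism.

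\begin{lemma}[Values of $\beta$]\label{Lem:Beta}
\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\beta(\gamma)\equiv w_2(U_\gamma)\bmod2$. In particular $\beta(\zeta)$ is odd and $\beta(\Pi_0)=2\Z_8$.
\item If $\ell$ is even, $N$ has a nowhere zero section. If $\ell$ is odd, $N$ has a section with a single zero, which is transverse.
\item $\beta(\tau)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w=w_2(U_\gamma)$. On $B_\gamma$ we have $x^p=wx^{p-2}$, and $N_\gamma$ has total Stiefel-Whitney class $(1+x)^{p+1}+w(1+x)^{p-1}$. Therefore
\[x^2w_n(N_\gamma)=\Big(\tbinom{p+1}{2}+\tbinom{p-1}{2}\Big)wx^n=wx^n.\]
The left side evaluates on $B_\gamma$ to $x^2[\Sigma]$.

(ii) Define $\mathbf j:U\to V$ by $\mathbf j(u)=(-\bar u_2,\bar u_1,-\bar u_4,\bar u_3,\dots)$ in the first $2\lfloor\ell/2\rfloor$ complex coordinates. Let the other coordinates be zero, except that the real coordinate is $\mathrm{Im}\,u_\ell$ when $p\equiv2\bmod4$. Then $\mathbf j(u)\perp\C u$, so $\mathbf j$ defines a section of $N$. The linear map $\mathbf j$ is injective for $\ell$ even and has kernel $\R e_\ell$ for $\ell$ odd. This gives the claim.

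(iii) Represent $\tau$ by the circle with $A=\mathrm{diag}(z^{-2},1,z^{-2},1,\dots)$ and $\lambda=z^2$, where $z^{-2}$ occurs $\lfloor\ell/2\rfloor$ times. This circle preserves $\mathbf j$. The induced section of $N_\tau$ has zero set empty or a sphere.
\end{proof}

We will use two further observations. First, $\widehat N\to\sphere^n$ has Euler number zero. This is automatic for $n$ odd. For $n$ even, $N$ is orientable and $H^n(P;\Z)$ is finite. Hence $\widehat\F\to\sphere^n$ has a section $s$, and $\widehat\F$ has the homology of $\sphere^{n-1}\times\sphere^n$. Give $s$ a stable normal framing and let
\[\omega\in\pi_s^{n-1}(\widehat\F)\]
be its Pontryagin-Thom class. The coboundary $\delta\omega$ is a Thom class of $\widehat N$.

Second, let $P'\subset P$ be a hyperplane. Maps into $P$ with a given pullback of $L$ correspond to sections of the $\sphere^n$-bundle $\sphere(pL)$. Since $H^{n-2}(P';\Z^{w_1(pL)})=0$, obstruction theory gives:
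\begin{equation}\label{Eq:Hyperplane}
\pi_2(\Map(P',P),\mathrm{incl})\text{ is generated by $\eta$ on the top cell of }\sphere^2\times P'.
\end{equation}
In the same way, $\pi_j(\Map(P,P),\mathrm{id})\cong\pi_j^s(P_+)$ for $2\leq j\leq n-2$.

\subsection{The Double Point Surface}\label{Sec:Epsilon}

In this subsection $\ell$ is odd and $p\neq6$.

Let $Y$ be a compact $2p$-manifold with a line bundle $L$ and a spin structure $\mathfrak s$ on $\T Y-(2p+1)L$. A class $z\in\pi_s^n(\widehat Y,\partial\widehat Y)$ is represented by a generic immersion in $\widehat Y$ of a closed $(n+2)$-manifold with framed normal bundle. This immersion is unique up to bordism \cite{KS78}. Define a surface $\Sigma(z)$ as follows.
\begin{itemize}[noitemsep]
\item If $p\equiv2\bmod4$, take the double points in $\widehat Y$.
\item If $p\equiv1\bmod4$, take those double points in $Y$ that do not come from double points in $\widehat Y$.
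\end{itemize}
The two sheets define a line bundle $H$ on $\Sigma(z)$, which equals $L$ in the second case. The normal bundle of $\Sigma(z)$ is $\R^n\oplus nH$. In both cases $\mathfrak s$ therefore induces a spin structure on $\T\Sigma(z)\oplus H$. Let $\mu(z)\in\Z_8$ be the Brown invariant. It is a bordism invariant of $(Y,\partial Y,\mathfrak s,z)$.

For $\gamma\in\Pi_0$, the bundle $\widehat N_\gamma$ is stably trivial, so it has Thom classes in stable cohomotopy. We always take them compatible with a fixed orientation of $\widehat N$.

\begin{lemma}[Independence of the Thom Class]\label{Lem:Independence}
Let $\gamma\in\Pi_0$, let $Y$ be $W_\gamma$ or $W_\gamma^S$, and fix $\mathfrak s$. Then $\mu$ takes the same value on all Thom classes.
\end{lemma}

\begin{proof}
We write the proof over $S$; the genus plays no role. Let $\widehat B=S\times\sphere^n$ be the zero section of $\widehat Y$. By Hirsch's immersion theorem, one Thom class $z_0$ is represented by a framed immersion of $\widehat B$ that is a product over $S\smallsetminus D$. Any other is $uz_0$, where $u\in\pi_s^0(\widehat B)$ has degree one. Represent $u$ by a framed immersion $Z\to\widehat B\times\R^n$. Composing it with $\widehat B\times\R^n\to\widehat Y$ represents $uz_0$.

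If $p\equiv1\bmod4$, the double points of $Z$ in $\widehat B\times\R^n$ do not count. If $p\equiv2\bmod4$, we can choose $Z$ embedded by (T3), because the $n$-fold suspension of $\widehat B_+$ is a wedge of spheres of dimension at most $2n+2$.

So $\Sigma(uz_0)$ lies in a tubular neighborhood of $\Sigma(z_0)$. It represents the class in $\pi_s^0(\Sigma(z_0))$ obtained by multiplying the restrictions of $u$ to the two sheets, that is, the norm of $u$. This depends only on the restriction of $u$ to a $2$-complex in $\widehat B$. We may therefore replace $u$ by a class $u_S$ pulled back from $S$ and equal to $1$ over $D$. Over $S\smallsetminus D$ the two sheets are separate and have the same projection to $S$. Hence the norm is the pullback of $u_S^2$. The reduced group $\widetilde\pi_s^0(S)$ has exponent two, and its elements have square zero because the cup product on $H^1(S;\Z_2)$ is alternating. Thus $u_S^2=1$.
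\end{proof}

Fix $\mathfrak s$ on one fiber of $W_\gamma\to\sphere^2$, which determines it on $W_\gamma$. Let $\epsilon(\gamma)$ be the value of $\mu$ on Thom classes. As before, $\epsilon:\Pi_0\to\Z_8$ is a homomorphism.

\begin{lemma}[Values of $\epsilon$]\label{Lem:Epsilon}
\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\epsilon(\Pi_0)\subseteq2\Z_8$, $\epsilon(2\zeta)=0$, and $\epsilon(\tau)=\pm2$.
\item There is $\alpha\in\Pi_0$ with $2\alpha=0$ and $\beta(\alpha)=\epsilon(\alpha)=4$, such that $M^S_{\gamma+\alpha}\simeq M^S_\gamma$ for all $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in\pi_2\Map(P,P)=\pi_2^s(P_+)=\Z_2^2$ be the class of a torus with its Lie framing, mapped to $P$ through its first factor by an essential loop. The induced double cover is again a Lie framed torus. So the lift $\sphere^2\times\sphere^n\to\sphere^n$ of $\chi$ differs from the projection by $\eta^2$. In particular, the preimage of a point under $\chi:\sphere^2\times P\to P$ is a framed surface of Arf invariant one.

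Define $\alpha$ by $N_\alpha=\chi^*N$. Then $\alpha\in\Pi_0$ and $2\alpha=0$. Lemma \ref{Lem:Beta}(ii) gives $\beta(\alpha)=4$. The bundle $N^S_{\gamma+\alpha}$ is the pullback of $N^S_\gamma$ by a homotopy equivalence supported over a disc, so $M^S_{\gamma+\alpha}\simeq M^S_\gamma$. It remains to compute $\epsilon$.

\textbf{Case 1: $p\equiv1\bmod4$.} Here $\Sigma(z)$ consists of the unordered pairs of points whose images are exchanged by the deck transformation. This description makes sense for any generic map with a stable normal framing, and it is bordism invariant. Apply it to the graph in $\widehat W_\gamma$ of a generic section of $N_\gamma\otimes L$. The surface obtained is the zero set of that section. Its normal bundle $N_\gamma\oplus(N_\gamma\otimes L)$ is the pushforward of $\widehat N_\gamma$, and its structure comes from a stable trivialization of $\widehat N_\gamma$ over all of $\widehat B_\gamma$. Hence, up to a fixed sign, $\epsilon$ is defined just like $\beta$, with $N_\gamma\otimes L$ in place of $N_\gamma$.

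That definition also applies to every loop $(e,a)$. Indeed $\T B_\gamma+L-N_\gamma\otimes L$ is spin: it is stably $(p+3)L$ on a fiber, and it has $w_2=2a+(\ell+1)e=0$ on the section $[e_\ell]$.

The projection of $e_\ell$ to $(\C u)^\perp$ is a $\Un(k)$-invariant section of $N\otimes L$. Its only zero is $[e_\ell]$, and this zero is transverse. Hence $\epsilon(\zeta)=0$ and $\epsilon(\alpha)=4$. The parity of $\epsilon(\gamma)$ is $x^2w_n(N_\gamma\otimes L)[B_\gamma]$, which vanishes on $\Pi_0$. Let $y$ generate $H^2(\sphere^2;\Z_2)$. The total class of $N_{\eta_0}\otimes L$ is
\[\frac{1+y}{1+x^2+y}=\frac1{1+x^2}+y\Big(\frac1{1+x^2}+\frac1{1+x^4}\Big).\]
Since $n-2\equiv2\bmod4$, the coefficient of $yx^{n-2}$ is $1$. So $\epsilon(\eta_0)$ is odd. As $\tau=2\eta_0-(\ell-1)\zeta$, we get $\epsilon(\tau)=\pm2$.

\textbf{Case 2: $p\equiv2\bmod4$.} Sending the real coordinate of $V$ to $iu$ identifies $\widehat N$ with $\T\sphere^n$, equivariantly for $\Un(\ell)$. The definition of $\epsilon$ applies to any stably trivial loop of isometries of $\T\sphere^n$. These loops are the boundaries of the elements of
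\[\pi_2\big(\text{sections of }\Or(\widehat N\oplus\R^\infty)/\Or(\widehat N)\big)=\pi_{n+2}(\Or/\Or(n))=\Z_8.\]
We obtain a homomorphism $\bar\epsilon:\Z_8\to\Z_8$.

The loop $\widehat\alpha$ comes from $\eta^2$ on the bottom cell $\sphere^n\subset\Or/\Or(n)$, an element killed by $2$. Since $\T\sphere^n$ is non-trivial, a framed immersion $\sphere^n\to\T\sphere^n$ homotopic to the zero section has an odd number of double points \cite[\S5]{Wal99}. Pull this immersion back by the bundle map $\widehat N_\alpha\to\widehat N$. Each double point yields a surface of Arf invariant one, so $\epsilon(\alpha)=4$. Thus $\bar\epsilon$ is non-zero on the element of order two, and is an isomorphism.

On $\widehat N\oplus\R u=\C^\ell$, the loop $\eta_0$ acts by $\lambda R_u(\lambda)^{-1}$. Here $R_u(\lambda)$ multiplies $\C u$ by $\lambda$ and fixes its complement. Fix $u_0\in\sphere^n$. As $\ell$ is odd, the loop of scalars $\lambda$ is homotopic to $R_{u_0}(\lambda)$ in $\SO(n+2)$. The map $(\lambda,u)\mapsto R_u(\lambda)R_{u_0}(\lambda)^{-1}$ factors through $\sphere^1\wedge\sphere^n$, and there it is the characteristic map of $\Un(\ell+1)\to\sphere^{n+2}$ \cite{Jam76}. In $\SO(n+2)$ it is thus the characteristic map of $\T\sphere^{n+2}$. So $\widehat\eta_0$ comes from an element of $\Z_8$ with non-zero image in $\pi_{n+2}(\Or/\Or(n+2))=\Z_2$, that is, from a generator. Hence $\epsilon(\eta_0)$ is odd.

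For $\gamma\in\Pi_0$, the image in this group $\Z_2=H^n(\sphere^n;\Z_2)$ is pulled back from $H^n(P;\Z_2)$. It therefore vanishes, and $\epsilon(\gamma)$ is even. Finally, $2\zeta$ acts on $\T\sphere^n$ through a null-homotopic loop in $\SO(p)$. So $\epsilon(2\zeta)=0$, and $\epsilon(\tau)=2\epsilon(\eta_0)=\pm2$.
\end{proof}

\subsection{Relations among Clutching Loops}\label{Sec:Relations}

\begin{proposition}[Relations]\label{Prop:Relations}
\leavevmode
\begin{enumerate}[noitemsep,label=(\roman*)]
\item If $\ell$ is even or $p=6$, then $\beta:\Pi\to\Z_8$ is an isomorphism. In particular $\tau=0$ and $8\zeta=0$.
\item Otherwise $4\tau=8\zeta$ and $16\zeta=0$, and the kernel of $(\beta,\epsilon)$ on $\Pi_0$ is generated by $8\zeta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be $\pi_2$ of the space of sections of $\Or(N\oplus\R^\infty)/\Or(N)$ over $P$. The boundary map sends $\Lambda$ onto $\Pi_0$. By obstruction theory, $\Lambda$ has a filtration whose quotients are subquotients of
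\[H^{n-2}(P;\pi_n),\qquad H^{n-1}(P;\pi_{n+1}),\qquad H^n(P;\pi_{n+2}),\]
where $\pi_j=\pi_j(\Or/\Or(n))$. For $n$ even the coefficients are untwisted, since $N$ is orientable. By (T2), the product of the three orders is at most $4$ for $\ell$ even, and at most $32$ for $\ell$ odd.

(i) If $p=6$, the first two groups have order two, and the third maps to $\Pi_0$ through $\pi_6(\SO(5))=0$. So $|\Pi_0|\leq4$ in all the cases considered, and $|\Pi|\leq8$. By Lemma \ref{Lem:Beta}, $\beta$ is onto and vanishes on $\tau$.

(ii) Here $n\geq4$. By (T2), the Freudenthal theorem and Pontryagin-Thom duality, $\Lambda$ is the bordism group of surfaces in $P\times\RP^\infty$ with stable normal bundle $H\otimes N-\T P$; compare \cite{Kos81}. Here $H$ is the tautological bundle of the second factor. With $h=w_1(H)$, this virtual bundle has total class $(1+h+x)^{p+1}(1+h)^{-2}(1+x)^{-p}$. So
\[w_1=x+(p+1)h,\qquad w_2=\Big(\tbinom{p+1}{2}+1\Big)h^2=0,\]
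and $\Lambda\cong\Omega_2^{\mathrm{Pin}^-}(\RP^\infty)$. Consider the Brown invariants of a structure and of its twist by $h$. They take the values $(1,1)$ and $(1,-1)$ on $\RP^2$. Since $|\Lambda|\leq32$, it follows that $\Lambda\cong\Z_8\oplus\Z_4$.

By Lemmas \ref{Lem:Beta} and \ref{Lem:Epsilon}, the map $(\beta,\epsilon)$ sends $\Pi_0$ onto $(2\Z_8)^2\cong\Z_4^2$, and it sends $2\zeta,\tau$ to a basis. Its kernel is therefore $4\Pi_0$, of order at most two, and $2\zeta,\tau$ generate $\Pi_0$. The element $\alpha-2\tau+4\zeta$ lies in the kernel. Doubling it gives $4\tau=8\zeta$, and the other claims follow.
\end{proof}

\subsection{Invariants of the Total Space}\label{Sec:Invariance}

Since $p\geq4$, the group $\pi_1M^S_\gamma$ is an extension of $\pi_1S$ by its torsion subgroup $\pi_1\F=\Z_2$. The map to $S$ is therefore determined by the homotopy type of $M^S_\gamma$, up to homotopy and a diffeomorphism of $S$. Suppose that $M^S_\gamma\simeq S\times F$. Then $\pi_1F$ centralizes a surface group, so it is the torsion subgroup. Passing to the corresponding cover gives $F\simeq\F$, and so $M^S_\gamma\simeq M^S_0$.

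\begin{proposition}[Homotopy Invariance]\label{Prop:Homotopy}
Put $c=8$ for $\ell$ even and $c=4$ for $\ell$ odd. If $\gamma,\gamma'\in\Pi$ and $M^S_\gamma\simeq M^S_{\gamma'}$, then $\beta(\gamma)$ and $\beta(\gamma')$ have the same order in $\Z_c$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the monoid of self-equivalences of $\F$. By the preceding remarks, the classifying maps $S\to B\mathcal A$ of the two bundles are homotopic, up to a diffeomorphism of $S$. They lift to the universal cover of $B\mathcal A$, and maps from $S$ to a simply connected space are classified by $\pi_2$. Hence $\gamma$ and $\pm\gamma'$ are conjugate in $\pi_1\mathcal A$ under $\pi_0\mathcal A$. In particular, $M_{j\gamma}$ and $M_{\pm j\gamma'}$ are fiber homotopy equivalent for every integer $j$.

Put $P'=P$ if $\ell$ is even. If $\ell$ is odd, let $P'$ be a hyperplane missing the zero of $\mathbf j$. It suffices to prove the following for $\gamma\in\Pi$.
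\begin{center}
\emph{There is a map $\sphere^2\times P'\to M_\gamma$ over $\sphere^2$, non-trivial on $\pi_1$, if and only if $c\mid\beta(\gamma)$.}
\end{center}
Either condition forces $U_\gamma$ to be trivial. For the first, pull back the relation $x^p=w_2(U_\gamma)x^{p-2}$. For the second, use Lemma \ref{Lem:Beta}(i). So we may assume $\gamma\in\Pi_0$ and $B_\gamma=\sphere^2\times P$. Identifying $N_\gamma$ stably with $N$, we can write
\[\eu(N_\gamma)=\eu(N)+b,\]
where $b$ is supported over a disc in $\sphere^2$. Then $b$ lies in $\Omega_2(P;3)=\Z_8$, and $b=\pm\beta(\gamma)$.

Suppose the map exists, and let $\phi:\sphere^2\times P'\to B_\gamma$ be its projection. Then $\phi^*\eu(N_\gamma)=0$. If $\ell$ is even, then $\eu(N)=0$. On a fiber, $\phi$ is a mod $2$ homology equivalence of $P$, so it acts invertibly on $\Z_8$. Hence $b=0$.

If $\ell$ is odd, then $\phi$ is homotopic on a fiber to the inclusion. By \eqref{Eq:Hyperplane}, we may take $\phi$ to be the inclusion, possibly modified by $\eta$ on the top cell. So $\phi^*\eu(N)$ is represented by the empty set or by two framed circles in a ball, one for each lift to $\sphere^n$ of the zero of $\mathbf j$. It vanishes because $2\eta=0$. By (T1), $\phi^*b$ is the reduction of $b$ in $\Omega_1(P';2)=\Z_4$. Hence $4\mid b$.

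Conversely, let $c\mid\beta(\gamma)$. If $\ell$ is even, then $\gamma=0$ by Proposition \ref{Prop:Relations}, and $\mathbf j$ gives the map. If $\ell$ is odd, then $\eu(N_\gamma)$ vanishes on $\sphere^2\times P'$, and (T4) applies because $n+1<2n-2$.
\end{proof}

This does not separate $\beta=\pm1$ from $\beta=\pm3$. To do so we use the smooth structure, and view $\beta$ as a self-intersection.

\begin{proposition}[Smooth Invariance, $\ell$ Even]\label{Prop:Smooth}
Let $\ell$ be even and $\gamma,\gamma'\in\Pi$. If $M^S_\gamma$ and $M^S_{\gamma'}$ are diffeomorphic, then $\beta(\gamma)=\pm\beta(\gamma')$.
\end{proposition}

\begin{proof}
Glue $W=W^S_\gamma$ to $W'=W^S_{\gamma'}$ along their common boundary $M$, to get a closed $2p$-manifold $X$. These four spaces have the same fundamental group. After a diffeomorphism of $S$ and homotopies, the two projections therefore combine to a map $X\to S$. Let $L$ be the orientation bundle of $X$.

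By Proposition \ref{Prop:Homotopy} and Lemma \ref{Lem:Beta}(i), we have $U^S_\gamma\cong U^S_{\gamma'}$. By \eqref{Eq:Normal}, the virtual bundle $\nu=(U_\gamma^S\oplus\R)\otimes L-\R^2$ on $X$ then restricts stably to the normal bundles of both zero sections. The bundle $\T X+L-2\nu$ is spin on $W$ and on $W'$. It is spin on $X$ by Mayer-Vietoris, since $H^1(W;\Z_2)\to H^1(M;\Z_2)$ is onto.

Let $R$ be the ring spectrum obtained from the sphere spectrum by killing its homotopy above degree two. Poincar\'e duality and the Brown invariant give a homomorphism $\int:R^{2\nu}(X)\to\Z_8$. Let $\thom\in R^\nu(W,M)$ and $\thom'\in R^\nu(W',M)$ be the Thom classes, which we extend by zero to $X$. By Lemma \ref{Lem:Beta}(ii), each zero surface can be taken to lie over a disc. There the spin structure is unique up to $x$. So
\[\thom\thom'=0,\qquad\textstyle\int\thom^2=\pm\beta(\gamma),\qquad\int\thom'^2=\pm\beta(\gamma').\]

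Let a subscript $1$ denote homotopy pullback to the $1$-skeleton $S_1$ of $S$. The Euler class vanishes on $W_1$, so $\thom=\delta\vartheta$ on $(W_1,M_1)$ for some $\vartheta\in R^{\nu-1}(M_1)$. The coboundary of $\vartheta$ in $(W'_1,M_1)$ is $u\thom'$, for some $u\in R^0(W_1')=R^0(S_1\times P)$. The class $u$ is a unit, because $\vartheta$ restricts to a generator of $H^{n-1}(\widehat\F;\Z)$. Since $P\to\RP^\infty$ is $3$-connected, $u$ comes from $S_1\times\RP^\infty$. It extends over $S\times\RP^\infty$, as the top cell of $S$ splits off stably. Hence it extends to $X$.

By the exact sequence of $(X_1,M_1)$, the class $\thom+u\thom'$ vanishes on $X_1$. Its square is then zero, because the diagonal $S\to(S/S_1)\wedge(S/S_1)$ is null-homotopic. Thus
\[\thom^2+u^2\thom'^2=0.\]
The Euler class of $N^S_{\gamma'}$ comes from the group $\Z_8$ of classes supported over a disc. On this group $u$ acts as an automorphism, so $u^2$ acts as the identity. Therefore $\int u^2\thom'^2=\int\thom'^2$, and the result follows.
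\end{proof}

\begin{proposition}[Products, $\ell$ Odd]\label{Prop:Product}
Let $\ell$ be odd, $p\neq6$ and $\gamma\in\Pi_0$. If $M^S_\gamma$ is diffeomorphic to a product, then $\epsilon(\gamma)=0$.
\end{proposition}

\begin{proof}
Write $M^S_\gamma=S\times F$. The manifold $\widehat F\simeq\widehat\F$ is stably parallelizable. So the homotopy class of $s$ is represented by a generic framed immersion $\sphere^n\to\widehat F\times\R$. Its product with $S$, placed in a collar of $\widehat W^S_\gamma$, represents a Thom class $z$ for a suitable choice of framing. The surface $\Sigma(z)$ is a union of copies of $S$.

The structures $\mathfrak s$ on $W_\gamma^S$ correspond bijectively to those on its boundary. Each is thus the product of a spin structure on $S$ and a structure on $F$. More than half of the spin structures on $S$ have Arf invariant zero. Hence $\mu(z)=0$ for more than half of the $\mathfrak s$.

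Each $\mathfrak s$ can also be written as a spin structure on $S$ together with a structure on the vertical tangent bundle, pulled back from $W_\gamma$. When this spin structure has Arf invariant zero, the collapse $S\to\sphere^2$ is spin bordant to the identity of $\sphere^2$. In that case $\mu(z)=\pm\epsilon(\gamma)$, by Lemma \ref{Lem:Independence} and bordism invariance. This too holds for more than half of the $\mathfrak s$. Some $\mathfrak s$ satisfies both conditions, so $\epsilon(\gamma)=0$.
\end{proof}

\begin{remark}\label{Rem:Footnote}
Let $p\equiv2\bmod4$ and $p\geq10$. The action on $\T^1\RP^{p-1}$ called $\eta_0$ in \cite{DE25} lifts to our loop $\widehat\eta_0$ on $\T^1\sphere^n=\widehat\F$. If its square were null-homotopic in $\mathrm{Diff}(\T^1\RP^{p-1})$, then $\widehat M_{2\eta_0}$ would be diffeomorphic to $\sphere^2\times\widehat\F$. A product immersion as above would give $\epsilon(2\eta_0)=0$. But $\epsilon(2\eta_0)=\pm2$.
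\end{remark}

\subsection{Changing the Filling}\label{Sec:Surgery}

\begin{proposition}[Surgery Relation]\label{Prop:Surgery}
Let $\ell$ be odd and $p\geq6$. For every $\gamma\in\Pi$, the manifold $M^S_\gamma$ is homeomorphic to $M^S_{\gamma+4\zeta}$ and diffeomorphic to $M^S_{\gamma+8\zeta}$.
\end{proposition}

\begin{proof}
Let $\mathbb D(N)$ be the disc bundle of $N$, and put
\[Q=D^2\times\mathbb D(N),\qquad E=\partial Q=(\sphere^1\times\mathbb D(N))\cup(D^2\times\F),\qquad K=\sphere^1\times P\subset E.\]
Let $f:E\to P$ be the projection. We will replace $f$ by another map $f'$ and realize the mapping cylinder of $f'$ by a manifold.

\textbf{Step 1: The map $f'$.} Over $P$, the manifold $E$ is the fiberwise one-point compactification $\sphere^{N+1}$, with $K=\sphere^{\R}$. Likewise $\sphere(pL)=\sphere^{\T P}$. A fiberwise pointed map $\sphere^{N+1}\to\sphere^{\T P}$ is a unit section of $pL$ over $E$, and so determines a map $f':E\to P$. The constant map gives $f$. By Pontryagin-Thom, the stable classes of such fiberwise maps form the group $\Omega_p(P;p+1)$. The class of $f'$ is the zero set $Z$ of a generic extension of the section over $Q$.

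Since $\RP^\infty/P$ is the Thom space of $pL$, we have
\[\Omega_{i+p}(\RP^\infty,P;j+p)\cong\Omega_i(\RP^\infty;j).\]
Taking $(i,j)=(0,1)$ and using (T1), we see that $2[\RP^p]\in\Omega_p(\RP^\infty;p+1)$ lifts to a class $\theta_1\in\Omega_p(P;p+1)$.

By the fiberwise form of (T3), the obstruction to desuspending a stable class lies in the bordism group of $1$-manifolds in $P\times\RP^\infty$ with stable normal bundle $H\otimes\T P-N$. The obstruction is additive, because $\sphere^{N+1}$ is a fiberwise suspension. On $P$ this normal bundle is stably $-L$, so $\eta$ dies by the equality $\Omega_1(P;1)=0$ of (T1). The obstruction group therefore injects into $H_1(\Z_2^2;\Z^{w_1})$, which has exponent two.

Thus $2\theta_1$ is realized by a map $f'$, and $[Z]=4[\RP^p]$ over $\RP^\infty$. The restriction of $f'$ to $K$ is twice a class in $\pi_1^s(P_+)=\Z_2^2$, so it is zero. After a homotopy, $f'=f$ on $\sphere^1\times\mathbb D(N)$. Then $f'|_{D^2\times\F}$ defines a class
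\[\theta\in\pi_2(\Map(\F,P),f).\]

Let $r:P'\to\F$ be the section $\mathbf j/|\mathbf j|$ over a hyperplane missing the zero of $\mathbf j$. Changing the null-homotopy on $K$ changes $\theta$ by an arbitrary element of $\pi_2\Map(P,P)$. The torus $\chi$ from the proof of Lemma \ref{Lem:Epsilon} meets $P'$ in a Lie framed circle, which is the generator in \eqref{Eq:Hyperplane}. So we may arrange that $r^*\theta=0$.

We claim that then $s^*\theta=\eta^2\in\pi_{n+2}(\sphere^n)$. Since $\mathbf j$ has one zero, $\widehat r^{\,*}\omega$ has degree $\pm1$. Comparing the homology of universal covers shows that $r\vee s:P'\vee\sphere^n\to\F$ is $n$-connected. If $s^*\theta$ were zero, $\theta$ would thus vanish on the $n$-manifold $\F|_{\RP^1}$. But this manifold is the zero set of a section of $(p-2)L$, and cutting $Z$ with such a section gives $4[\RP^2]\neq0$. This proves the claim.

\textbf{Step 2: Surgery.} Take $(i,j)=(p,p+1)$ above. The manifold $Q$, with its boundary mapped by $f'$, has the same class in $\Omega_{2p}(\RP^\infty,P;2p+1)$ as the closed manifold $4\RP^{2p}$. Hence $(E,f')$ bounds a manifold $Y\to P$ with $\T Y\sim(2p+1)L$.

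The lift of $f'$ is a map $\sphere^n\times\sphere^p\to\sphere^n$ of degree one on the first factor, so its homotopy fiber is $\sphere^p$. The mapping cylinder $Q'$ of $f'$ therefore gives a Poincar\'e pair $(Q',E)$, and $Y\to Q'$ is a degree one normal map. Let $\sigma\in L_{2p}(\Z_2^-)=\Z_2$ be its surgery obstruction.

By Wall realization \cite[Theorem 5.8]{Wal99}, there is a normal cobordism $C$, rel boundary and with obstruction $\sigma$, from the identity of $D^2\times\F$ to a homotopy equivalence $h:J\to D^2\times\F$. Then $Y\cup C$ has obstruction zero. It is normally cobordant rel boundary to a manifold $Q''\simeq P$, with
\[\partial Q''=(\sphere^1\times\mathbb D(N))\cup J.\]

The inclusion of $K$ extends to a homotopy equivalence $D^2\times P\to Q''$ that commutes with the maps to $P$ up to homotopy rel $K$. Since $p\geq6$, we can take it to be an embedding, by (T5). Its normal bundle is isomorphic to $D^2\times N$. Along $K$, this isomorphism differs from the given one by a loop $\kappa$ of isometries of $N$. We have $\kappa\in\Pi_0$, because the isomorphism $\T Q''\sim(2p+1)L$ extends the standard one near $K$.

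The codimension is at least three. By excision and duality, the complement of a tubular neighborhood is an $h$-cobordism rel boundary, and it is a product since $\mathrm{Wh}(\Z_2)=0$. With the appropriate sign convention for $\kappa$, we conclude that
\begin{equation}\label{Eq:Replace}
W_\kappa\cong Q''\cup Q,\qquad\text{and replacing $D^2\times\F$ by $J$ turns $M^S_\gamma$ into $M^S_{\gamma+\kappa}$.}
\end{equation}

Extend $h$ by the identity to $h:M_\kappa\to M_0=\sphere^2\times\F$. Extend $C$ by a product, and extend $f'$ by $f$ to $M_0$. The projection $M_\kappa\to\sphere^2\times P$ is then homotopic to $(\mathrm{pr}_{\sphere^2},f')\circ h$. Choose the sign of $\omega$ so that $z=\delta h^*\omega$ is a Thom class of $\widehat N_\kappa$.

\textbf{Step 3: $\beta(\kappa)=4$.} We use the spectrum $R$ from the proof of Proposition \ref{Prop:Smooth}. The integrals below are taken over spin manifolds and have values in $\pi_2R=\{0,\eta^2\}$. Let $\thom$ be the Thom class of $\widehat N_\kappa$ given by its unique spin structure. Then
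\[z=(1+my)\,\thom,\]
where $y\in R^2(\sphere^2)$ is the class of a point and $m\in\pi_2R$. Let $o\in R^n(\sphere^n)$ be the class of a point. Integrating $z$ over the part of $\widehat W_\kappa$ above $\sphere^2\times\{\mathrm{pt}\}$ gives
\[m=\int_{\widehat M_\kappa}h^*(\omega\cdot\widehat f'^*o)=\int_{\widehat M_0}\omega\cdot\widehat f'^*o=s^*\theta=\eta^2.\]
The second equality uses the spin cobordism $\widehat C$. The third holds because $\omega$ is dual to $s$.

Since $r^*\theta=0$, the map $h^{-1}\circ(\mathrm{id}\times r)$ is homotopic to a unit section of $N_\kappa$ over $\sphere^2\times P'$. Extend this section generically over the complement of $P'$, which is an open $n$-cell, and lift to get
\[j:(\sphere^2\times D^n,\sphere^2\times\sphere^{n-1})\to(\widehat W_\kappa,\widehat M_\kappa).\]
The class $j^*z=\delta\widehat r^{\,*}\omega$ is pulled back from a generator of $R^n(D^n,\sphere^{n-1})$. Hence $\int j^*\thom=\eta^2$. This says that the zero surface is spin with Arf invariant one. So $\beta(\kappa)=4$.

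\textbf{Step 4: $\epsilon(\kappa)=0$ if $p\neq6$.} The class $z$ is pulled back from the class $\delta\omega$ on the double cover of the pair $(Q'\cup Q,M_0)$. It therefore extends over the normal cobordism from $W_\kappa$ to $(Y\cup Q)\cup C$. On the latter manifold, the normal map sends $C$ into $M_0$. So there the class is represented by the product of $\sphere^2$ with an immersion $\sphere^n\to\widehat\F\times\R$, placed in a collar of $\widehat M_0$ in $\widehat Y\cup\widehat Q$. Its double point surface is a union of spheres. Thus $\epsilon(\kappa)=0$.

\textbf{Step 5: Conclusion.} By Steps 3 and 4 and Proposition \ref{Prop:Relations}, we have $\kappa=\pm4\zeta$.

Perform the replacement \eqref{Eq:Replace} over two disjoint discs inside a larger disc. The result is normally cobordant rel boundary to $D^2\times\F$, with obstruction $2\sigma=0$. Surgery turns this cobordism into an $s$-cobordism. So $M^S_{\gamma+2\kappa}$ is diffeomorphic to $M^S_\gamma$.

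Finally, by (T6), the non-zero element of $L_{2p}(\Z_2^-)$ is realized by a topological normal map over $D^3\times\F$ rel boundary. For $p$ odd, use the class $k_{2p}$. For $p$ even, use $k_{2p-2}$ and the fact that $v_1^2=x^2\neq0$ on $\F$. So the obstruction of $C$ can be cancelled in the topological category, and $J$ is homeomorphic to $D^2\times\F$ rel boundary. Hence $M^S_{\gamma+\kappa}$ is homeomorphic to $M^S_\gamma$.
\end{proof}

\subsection{Proofs of the Main Results}

Let $\gamma=(g-1)\tau+d\zeta$ and $\gamma'=(g-1)\tau+d'\zeta$, as in \eqref{Eq:Clutch}. By Lemma \ref{Lem:Beta} we have $\beta(\gamma)=d\,\beta(\zeta)$, and $\beta(\zeta)$ is a unit of $\Z_8$.

\begin{proof}[Proof of Theorem \ref{Thm:Even}]
If $d\equiv\pm d'\bmod8$, then $\gamma=\pm\gamma'$ by Proposition \ref{Prop:Relations}(i), so the manifolds are diffeomorphic. The converse is Proposition \ref{Prop:Smooth}. If $8\mid d$, then $\gamma=0$. If not, then $M_\rho$ is not homotopy equivalent to a product, by Proposition \ref{Prop:Homotopy}.
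\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Odd}]
Part (ii) is Proposition \ref{Prop:Surgery}. Two elements of $\Z_4$ have the same order exactly when they agree up to sign, so Proposition \ref{Prop:Homotopy} gives the `only if' in (i).

For the `if', it remains to treat $d\equiv-d'\bmod4$. Then $\gamma+\gamma'$ is a combination of $2\tau$ and $4\zeta$. By Proposition \ref{Prop:Relations}, either $\tau=0$ or $2\tau=\alpha\pm4\zeta$. Proposition \ref{Prop:Surgery} and Lemma \ref{Lem:Epsilon}(ii) now give $M^S_\gamma\simeq M^S_{-\gamma'}\cong M^S_{\gamma'}$.

For (iii), Proposition \ref{Prop:Homotopy} gives $4\mid d$, so $\gamma\in\Pi_0$. By Lemma \ref{Lem:Epsilon} we have $\epsilon(\gamma)=\pm2(g-1)$. This vanishes in $\Z_8$ by Proposition \ref{Prop:Product}. Neither this argument nor the `only if' in (i) uses $p\geq6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Hitchin}]
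Here $q=p$. For $\ell$ even, apply Theorem \ref{Thm:Even}(ii).

Let $\ell$ be odd. Then $\binom{p+1}{2}-1=2b$ is even, and $\gamma=(g-1)(\tau+2b\zeta)$. For $p\neq6$, the condition $g\equiv1\bmod4$ is necessary by Theorem \ref{Thm:Odd}(iii). If it holds, then $\gamma$ is a multiple of $4\tau+8b\zeta=8(b+1)\zeta$. For $p\geq9$, Proposition \ref{Prop:Surgery} then shows that $M_\rho$ is diffeomorphic to a product. For $p=5$ we have $b=7$, so $\gamma=0$ because $16\zeta=0$.

If $p\geq9$ and $g\equiv3\bmod4$, then $\gamma$ is a combination of $2\tau$ and $4\zeta$. So $M_\rho\simeq S\times\F_p$, as in the previous proof.

For $p=6$ we have $\tau=0$ and $8\zeta=0$, so $\gamma=20(g-1)\zeta=4(g-1)\zeta$. This is zero for $g$ odd. For $g$ even, Proposition \ref{Prop:Surgery} gives the homeomorphism.
\end{proof}

\end{document}
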